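# Integrability: Multiplying Instruments by Covariates in Triangular Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A discrete instrument ordinarily identifies the effects of a discrete treatment only if it has at least as many values as the treatment. This paper shows that when the treatment maximizes an additive random utility, the number of instrument values should be multiplied by the number of continuous covariates. Let there be $K$ treatments, $L\ge2$ instrument values and $q$ exogenous covariates, with $2\le q<K$. If $Lq>K$, a nonseparable outcome function is globally identified for almost every dependence between the unobservables, and the utility indices are identified up to location and scale. The covariates enter the outcome and the utilities in unknown ways, and their support can be arbitrarily small. The threshold is exact: if $Lq\le K$, identification from small supports fails generically among analytic models. For alternative-specific covariates, the paper gives explicit moment equations and a rank condition, which it verifies for logit selection.

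## 1 Introduction

The subject of this paper is the outcome function $g=(g_d)_d$ of the triangular system

$$Y=\sum_{d=1}^{K}\mathbb 1(D=d)\,g_d(X,U_d),\tag{1.1}$$

$$D=\arg\max_{1\le d\le K}\{R_d(X,Z)+V_d\}.\tag{1.2}$$

The instrument $Z$ takes $L$ values, and $X$ is a vector of $q$ continuous covariates. The functions $g_d$ and $R_d$ are unknown. So is the joint distribution of the outcome ranks $U_d$ and the tastes $V$, whose dependence makes $D$ endogenous.

The quantile IV approach of Chernozhukov and Hansen (2005) provides $L$ equations for the $K$ unknowns $g(x,u)$, so it needs $L\ge K$. Many experiments fall short of this. In the Head Start Impact Study, one lottery moves children among three kinds of care (Kline and Walters, 2016).

Feng (2019) showed that covariates can make up the shortfall even when they enter the outcome freely. His method needs a *matching point*, a second covariate value that exactly undoes a change in the instrument. In model (1.2), a matching point solves $K-1$ equations in $q$ unknowns, and the covariates must move the utilities as far as the instrument does. He finds no matching point in the Head Start data. This leaves open whether the outcome function can be recovered in such a case, and how much variation is needed in general.

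I answer both questions for model (1.2). Matching points are unnecessary, and the order condition is

$$Lq>K.\tag{1.3}$$

Thus a binary instrument generically identifies three treatments with two covariates, and five treatments with three. The instrument may be arbitrarily strong relative to the covariates. No covariate has to be excluded from the outcome or from any utility.

The source of identification is the integrability of choice probabilities. Among individuals whose rank is below $u$, the choice probabilities are the gradient of a surplus function. A wrong candidate for $g$ selects a different population in each treatment arm, and the resulting probabilities are usually not a gradient. For each instrument value, integrability and the usual moment equation together impose $q$ functional restrictions.

Theorem 3.1 proves global identification under (1.3). It holds for every outcome function, every regular first stage, and almost every dependence between $U_d$ and $V$. Theorem 3.2 proves the converse. Example 3.1 shows that "almost every" cannot be replaced by "every". Theorem 4.1 therefore gives a rank condition that can be checked in a given model with alternative-specific covariates.

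The literature is discussed in Section 5. The main difference from Feng's result is a trade of assumptions. He allows any selection rule and requires matching points. I require additive random utility and only local variation in the covariates.

Section 2 derives the restrictions and counts them. Section 3 contains the main theorems, Section 4 the special case, and Section 6 some open questions. The proofs are in the appendices.

#### Notation

Put $J=K-1$ and normalize $R_K=V_K=0$, so that $R$ and $V$ lie in $\mathbb R^J$. For $r\in\mathbb R^J$ set $r_K=0$. Write $\partial_d=\partial/\partial r_d$ for $d\le J$, and $\partial_K=-\sum_{d\le J}\partial_d$. The symbol $\nabla$ is the gradient in $x$. For $a,b\in\mathbb R^q$, $a\wedge b=ab'-ba'$. The vector of ones is $\mathbf 1$. Smooth means $C^\infty$. The $n$-jet of a function at a point is its Taylor polynomial of order $n$ there.

## 2 Integrability and the Order Condition

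Throughout, $K\ge3$, $L\ge2$ and $2\le q\le K-1$. The support of $(X,Z)$ contains $\mathcal X\times S(Z)$, where $\mathcal X\subseteq\mathbb R^q$ is open and $S(Z)$ is the set of instrument values. Any further covariates are held fixed.

### 2.1 The Model

**Assumption 2.1 (Continuity and Monotonicity).** Each $g_d$ is continuous on $\mathcal X\times(0,1)$ and strictly increasing in $u$.

**Assumption 2.2 (Exogeneity, Rank Similarity and Full Support).** For each $d$, $(U_d,V)$ is independent of $(X,Z)$. It has a continuous, positive density $f$ on $(0,1)\times\mathbb R^J$ that does not depend on $d$. The marginal distribution of $U_d$ is uniform.

Let $(U,V)$ have density $f$, and define

$$\Pi_d(u,r)=\mathbb P\big(U\le u,\ d\text{ maximizes }r_e+V_e\big),\qquad p_d(r)=\Pi_d(1,r),\qquad \pi_d=\partial\Pi_d/\partial u .$$

Thus $\pi_d(u,r)>0$ is the probability of choosing $d$ at rank $u$.

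**Assumption 2.3 (Smoothness).** Each $R(\cdot,z)$ is smooth, each $\Pi_d$ is smooth on $(0,1)\times\mathbb R^J$, and each $p_d$ is continuously differentiable.

Monotonicity and rank similarity are as in Chernozhukov and Hansen (2005). Joint independence from $(X,Z)$ is among the conditions that Feng (2019) gives for propensity score matching to deliver matching points.

The data reveal $P_d(y\mid x,z)=\mathbb P(Y\le y,D=d\mid X=x,Z=z)$.

**Definition 2.1 (Structures and Rivals).** A *structure* on an open set $O$ is a triple $(g,R,f)$ satisfying Assumptions 2.1–2.3 with $O$ in place of $\mathcal X$. A *rival* on $O$ is a structure $(\tilde g,\tilde R,\tilde f)$ that generates the same $P_d(y\mid x,z)$ as the true one for all $d,y,z$ and all $x\in O$.

Let $b_d(x,z)=(1,\nabla R_d(x,z))\in\mathbb R^{q+1}$. The next assumption concerns only the true structure.

**Assumption 2.4 (Relevance).** At every $x\in\mathcal X$:

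i) the $L$ vectors $R(x,z)$ are distinct;

ii) for each $z$, the vectors $b_1,\dots,b_K$ span $\mathbb R^{q+1}$, and any $q$ of them are linearly independent.

For $q=K-1$, part ii) says that $\partial R/\partial x$ is nonsingular. For linear indices and any $q\le K-1$, it holds for almost all slope coefficients.

### 2.2 The Moment Conditions

**Proposition 2.1 (Moment Condition).** *Let Assumptions 2.1–2.3 hold. Fix $u$ and $z$, and put $T_d(x)=P_d(g_d(x,u)\mid x,z)$. There is a smooth function $\varphi$ such that*

$$\sum_{d=1}^K T_d(x)\,b_d(x,z)=(u,\nabla\varphi(x)).\tag{2.1}$$

*In particular,*

$$\sum_{d=1}^K\nabla T_d(x)\wedge\nabla R_d(x,z)=0.\tag{2.2}$$

*Proof.* See Appendix A.

The first coordinate of (2.1) is the usual moment equation. The others are the Williams–Daly–Zachary theorem (McFadden, 1981), applied to the individuals with rank below $u$. Intuitively, the people who leave $d$ for $e$ when $e$ improves are the same people who leave $e$ for $d$ when $d$ improves. The two flows must therefore have the same distribution of ranks.

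It is convenient to express a rival in terms of the true ranks. Tildes denote objects computed from the rival.

**Lemma 2.1.** *Let Assumptions 2.1–2.3 hold. For any rival on $O$ there are smooth functions $\tau_d:O\times(0,1)\to(0,1)$ such that $\tilde g_d(x,u)=g_d(x,\tau_d(x,u))$. They are strictly increasing in $u$ and tend to $0$ as $u\downarrow0$. For each $u$ and $z$ there is a smooth $\tilde\varphi$ with*

$$\sum_{d=1}^K\Pi_d\big(\tau_d(x,u),R(x,z)\big)\,\tilde b_d(x,z)=(u,\nabla\tilde\varphi(x)).\tag{2.3}$$

*Under Assumption 2.4, the vectors $\tilde b_1,\dots,\tilde b_K$ span $\mathbb R^{q+1}$ at every $(x,z)$.*

*Proof.* See Appendix A.

Identification of $g$ means that $\tau_d(x,u)=u$ for every rival.

### 2.3 Counting the Restrictions

For each $z$, (2.3) has $q+1$ equations and introduces one unknown function $\tilde\varphi$. This leaves $Lq$ restrictions on the $K$ functions $\tau_d$. The indices $\tilde R$ are also unknown, but they do not depend on $u$. Using many quantiles at once makes their contribution negligible. This count suggests (1.3).

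**Example 2.1 (An Offer of a Program).** Let $K=3$ and $Z\in\{0,1\}$. Let $R(x,z)=\Lambda x+(\alpha z,0)$, where $\Lambda$ is a nonsingular $2\times2$ matrix and $\alpha>0$. The offer $Z=1$ raises only the utility of the first alternative. A matching point of $x_0$ other than $x_0$ must equal $x_0\pm\Lambda^{-1}(\alpha,0)$. If $\mathcal X$ is bounded and $\alpha$ is large, no such point lies in $\mathcal X$. Yet Assumption 2.4 holds for every $\alpha>0$, and $Lq=4>3$.

## 3 Identification

I first make "almost every dependence" precise. Starting from any admissible density $f$, the next lemma builds a finite dimensional family of densities with the same marginals.

**Lemma 3.1.** *Let $f$ satisfy Assumptions 2.2 and 2.3. Fix an integer $\kappa$ and $\varepsilon\in(0,1/2]$. Let $Q_\theta(u,r)$ be the polynomial of degree at most $\kappa$ with coefficient vector $\theta\in\Theta=[-1,1]^M$. There are a smooth function $w>0$ on $(0,1)\times\mathbb R^J$ and densities $f_\theta$, $\theta\in\Theta$, such that:*

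*i) $f_0=f$ and $|f_\theta/f-1|\le\varepsilon$;*

*ii) $f_\theta$ satisfies Assumptions 2.2 and 2.3 and has the same marginals for $U$ and for $V$ as $f$;*

*iii) the functions $\Pi_d^\theta$ generated by $f_\theta$ are*

$$\Pi_d^\theta=\Pi_d+\partial_d(wQ_\theta).\tag{3.1}$$

*The function $w$ can be taken constant on any prescribed compact set.*

*Proof.* See Appendix A.

Changing $\theta$ alters neither the potential outcome distributions nor the propensity scores. It alters only the dependence between ranks and tastes. From now on, fix one such family with

$$N=1+q+LJ\binom{Lq+q}{q},\qquad \kappa=NKL(Lq+1).\tag{3.2}$$

**Theorem 3.1 (Global Identification).** *Let Assumptions 2.1–2.4 hold and let $Lq>K$. There is a Lebesgue null set $\Theta_0\subset\Theta$, not depending on $g$, with the following property. If the true structure is $(g,R,f_\theta)$ with $\theta\notin\Theta_0$, then every rival on every connected open set $O\subseteq\mathcal X$ satisfies:*

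*i) $\tilde g=g$ on $O\times(0,1)$;*

*ii) $\tilde R(x,z)=a(z)R(x,z)+a_0(z)$ on $O$, for some scalars $a(z)$ and vectors $a_0(z)$.*

*Proof.* See Appendix A.

The rival need not belong to the family $\{f_\theta\}$, and it need not be close to the truth. Part i) identifies all conditional quantile treatment effects. Under rank invariance it also identifies individual treatment effects. Part ii) identifies the utility indices with no special regressor.

The idea of the proof is as follows. A false rival must read different treatment arms at different true ranks. The surplus function can be perturbed independently at different ranks, so the equations (2.3) at such a rival can be disturbed in many independent directions. I compare the number of these directions with the number of Taylor coefficients that describe the rival at one covariate value and $N$ quantiles. Under (1.3) there are more directions than coefficients, so only a null set of $\theta$ admits a false rival. The main difficulty is that a rival may assign the same true rank to several arms, which removes directions. Lemma A.4 shows that enough remain in all cases but one, and that case is treated separately.

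**Remark 3.1.** Increasing $N$ and $\kappa$ gives the exceptional set any prescribed codimension, in the sense that it is covered by countably many smooth images of sets of that codimension. This follows from the counts in the proof.

The next result shows that (1.3) cannot be weakened, even when the indices are known.

**Theorem 3.2 (Necessity of the Order Condition).** *Let Assumptions 2.1–2.4 hold and let $Lq\le K$. Fix $(x_0,u_0)\in\mathcal X\times(0,1)$. Suppose that, for each $z$, $R(\cdot,z)$ is real analytic near $x_0$ and every $\Pi_d$ is real analytic near $(u_0,R(x_0,z))$. Take $w$ constant near these points. Then for almost every $\theta$, the structure $(g,R,f_\theta)$ has a rival on a ball around $x_0$ with $\tilde R=R$ and $\tilde g(x_0,u_0)\ne g(x_0,u_0)$.*

*Proof.* See Appendix A.

Hence, among analytic models, identification from arbitrarily small covariate supports is generic if and only if $Lq>K$. The exceptional set in Theorem 3.1 can be nonempty.

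**Example 3.1 (An Exceptional Structure).** Let $K=3$, $Z\in\{0,1\}$, $R(x,z)=(x_1+z,x_2)$ and $\mathcal X=\{|x|<1/4\}$. Let $U$, $V_2$ and $\xi$ be independent, with $V_2$ standard normal, and put $V_1=1+(1+V_2^2)^{1/2}+\xi$. Let $\xi$ have a smooth positive density that is proportional to $e^{\xi}$ on $(-\infty,0]$ and to $e^{-\xi}$ on $[1,\infty)$.

Anyone who rejects alternative 1 has $\xi\le0$. Integrating over $\xi$ gives $p_d(R(x,1))=e^{-1}p_d(R(x,0))$ for $d=2,3$. The offer thus draws the same fraction from both other alternatives at every $x$.

Take a nonzero $\beta\in C_c^\infty(0,1)$ and a small $t>0$, and put

$$\tau_1=u,\qquad \tau_2=u+\frac{t\beta(u)}{p_2(R(x,0))},\qquad \tau_3=u-\frac{t\beta(u)}{p_3(R(x,0))}.$$

Let $H=t\beta(u)r_2\chi(r)$, where $\chi\in C_c^\infty$ equals $e^{-z}$ on $R(\mathcal X,z)$. Then $\Pi_d(\tau_d,R)=(\Pi_d+\partial_dH)(u,R)$ for all $d$ and $z$. By Lemma A.1, $\Pi_d+\partial_dH$ is generated by an admissible density. So $\tilde g_d=g_d(x,\tau_d)$ belongs to a rival.

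## 4 A Special Case: Alternative-Specific Covariates

When each alternative other than the baseline has its own covariate, such as a price or a distance, the new restrictions can be solved explicitly. These covariates may still affect every potential outcome.

**Assumption 4.1 (Alternative-Specific Covariates).** $S(Z)=\{0,1\}$, $q=J$, and $\mathcal X$ is an open box. For $d\le J$, $R_d(x,z)=\rho_d(x_d)+\alpha_d(z)$ with $\rho_d'$ nowhere zero. Rivals are also required to have this form.

The unknown functions $\rho_d$ are handled as in Allen and Rehbeck (2019). Since $\partial_ep_d=\partial_dp_e<0$ for $d\neq e$, the ratio of the cross derivatives of the observed propensity scores equals $\rho_e'(x_e)/\rho_d'(x_d)$. So $\tilde\rho_d'/\rho_d'$ is one nonzero constant, common to all $d\le J$, and (2.1) holds for any rival with the true $b_d$. Relabel $\rho_d(x_d)$ as $x_d$. Then $\partial_d$ can be read as $\partial/\partial x_d$, again with $\partial_K=-\sum_{d\le J}\partial_d$.

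Equation (2.2) now says that $\partial_eT_d=\partial_dT_e$ for $d,e\le J$. Because $\sum_dT_d=u$, this also holds for $e=K$. Suppose for the moment that $g$ and $P_d^z=P_d(\cdot\mid\cdot,z)$ are smooth, and let a dot denote the derivative in $y$. The chain rule gives

$$\dot P_d^z\,\partial_eg_d-\dot P_e^z\,\partial_dg_e=\partial_dP_e^z-\partial_eP_d^z,\qquad z=0,1,\tag{4.1}$$

where each $P_d^z$ is evaluated at $y=g_d(x,u)$.

These are two linear equations in two derivatives. If the instrument shifts the odds of $d$ against $e$, they give

$$\partial_eg_d=A_{de}(x,g_d,g_e),$$

where $A_{de}$ is known from the data. Equality of mixed partial derivatives then yields, for distinct $d,e,k$,

$$\Omega_{dek}\equiv\Big(\partial_k+A_{dk}\frac{\partial}{\partial y_d}+A_{ek}\frac{\partial}{\partial y_e}\Big)A_{de}-\Big(\partial_e+A_{de}\frac{\partial}{\partial y_d}+A_{ke}\frac{\partial}{\partial y_k}\Big)A_{dk}=0\tag{4.2}$$

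at $y=g(x,u)$. Equation (4.2) contains no derivative of $g$. It is an additional moment equation for the vector $g(x,u)$ at a single covariate value. For $K=3$, it is the third equation that the binary instrument fails to provide.

To state the rank condition, write $\pi_d^z=\pi_d(u,R(x,z))$.

**Assumption 4.2 (Pairwise Relevance).** Each $\pi_d$ extends to a smooth positive function on $[0,1)\times\mathbb R^J$. For all $(u,x)\in[0,1)\times\mathcal X$ and $d\ne e$, $\pi_d^0\pi_e^1\ne\pi_d^1\pi_e^0$.

Define

$$\Gamma_{de}=\frac{\pi_e^0\,\partial_e\pi_d^1-\pi_e^1\,\partial_e\pi_d^0}{\pi_d^0\pi_e^1-\pi_d^1\pi_e^0}.$$

Measured in ranks, the linearization of (4.2) in a direction $\delta\in\mathbb R^K$ is

$$\begin{aligned}\omega_{dek}(\delta)={}&(\partial_k\Gamma_{de})(\delta_d-\delta_e)-(\partial_e\Gamma_{dk})(\delta_d-\delta_k)\\&+(\Gamma_{de}\Gamma_{dk}-\Gamma_{de}\Gamma_{ek}-\Gamma_{dk}\Gamma_{ke})(\delta_e-\delta_k).\end{aligned}\tag{4.3}$$

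**Theorem 4.1 (Identification under a Rank Condition).** *Let Assumptions 2.1–2.3, 4.1 and 4.2 hold. Suppose that for each $u\in[0,1)$ there is an $x\in\mathcal X$ at which the linear system*

$$\sum_d\pi_d^0\delta_d=0,\qquad\sum_d\pi_d^1\delta_d=0,\qquad\omega_{dek}(\delta)=0\ \text{ for all distinct }d,e,k\tag{4.4}$$

*has only the solution $\delta=0$. Then every rival on $\mathcal X$ has $\tilde g=g$.*

*Proof.* See Appendix B.

The proof follows the solution upward from the lowest quantile, an idea taken from Feng (2019). It does not need $g$ to be differentiable.

**Corollary 4.1 (Logit Selection).** *Let Assumptions 2.1–2.3 and 4.1 hold. Suppose that $\pi_d(u,r)\propto\exp\{r_d+\mu_d(u)\}$, where the $\mu_d$ are smooth on $[0,1]$. Set $\alpha_K=0$, and suppose that the $K$ numbers $\alpha_d(1)-\alpha_d(0)$ are distinct. Then $g$ is identified, for every $K\ge3$ and every box $\mathcal X$.*

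*Proof.* See Appendix B.

The logit form describes only the true structure. The rivals that the corollary rules out have arbitrary taste distributions satisfying Assumptions 2.2 and 2.3.

## 5 Relation to the Existing Literature

### 5.1 Triangular Models

The closest work is Feng (2019), who poses the problem studied here and lists (1.2) among his examples. Theorem 3.1 identifies the outcome function on supports that contain no matching point. It does not contain his theorem, which allows other selection rules, including ordered choice with a scalar taste. Vytlacil and Yıldız (2007) also rely on one variable offsetting another.

Torgovitsky (2015) and D'Haultfœuille and Février (2015) obtain identification from a binary instrument when the treatment is continuous and monotone in a scalar unobservable. For multinomial treatments, Heckman, Urzua and Vytlacil (2008), Lee and Salanié (2018) and Mountjoy (2022) use continuous instruments that are excluded from the outcome. They do not need rank similarity. Mountjoy's observation that the same individuals lie on a margin whichever cost moves them is the economic content of (4.1). Here the continuous variables may affect the outcome, and the binary instrument removes their direct effects.

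With discrete instruments, Kline and Walters (2016) extrapolate using a parametric selection model and separability in the covariates. Lee and Salanié (2020) and Kamat, Norris and Pecenco (2023) study local effects and bounds.

### 5.2 Single Equation Approaches

Chernozhukov and Hansen (2005) and Fusejima (2024) require $L\ge K$. Caetano and Escanciano (2021) allow fewer instrument values by restricting how the covariates enter the outcome. Loh (2023) obtains generic identification with a binary instrument when the error is additive and independent of the instrument. These papers need no random utility model.

### 5.3 Integrability and Genericity

Allen and Rehbeck (2019) and Kristensen and Zhu (2026) use the symmetry of choice probabilities to identify utility indices. The latter also exploit variation in the Jacobian of those probabilities. Theorem 3.1 ii) is in the same spirit, with the outcome rank supplying the variation. D'Haultfœuille and Maurel (2013) derive an identifying differential equation from an extended Roy model with two sectors.

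Ekeland, Heckman and Nesheim (2004) prove generic identification from a functional equation in hedonic models. Perturbing along a finite dimensional family is the method of Hunt, Sauer and Yorke (1992), and counting Taylor coefficients is standard for overdetermined differential systems (Gromov, 1986). Compatibility conditions of the form (4.3) go back to Darboux and appear in Tsarev (1991). To my knowledge, the use of integrability to identify treatment effects when $L<K$, and the order condition (1.3), are new.

## 6 Concluding Remarks

When the treatment is chosen by additive random utility, each exogenous continuous covariate multiplies the information in the instrument. A covariate need not be excluded from the outcome, and it need not be strong enough to offset the instrument. The resulting order condition $Lq>K$ is exact for generic identification from local covariate variation.

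Several questions remain. Theorem 3.1 is generic, and I have a rank condition for individual structures only in the setting of Section 4. Theorem 3.2 is proved for analytic models and small supports; on large supports, matching points can add information. The results also rest on rank similarity and on the independence of the covariates from tastes. Finally, (4.2) involves second derivatives of conditional distribution functions, so estimation may be demanding, and I have not studied it.

## Appendix A. Proofs of Results in Sections 2 and 3

**Proof of Proposition 2.1.** By Assumptions 2.1 and 2.2, $T_d(x)=\Pi_d(u,R(x,z))$. These sum to $u$. Define

$$G(u,r)=\mathbb E\Big[\mathbb 1(U\le u)\big\{\max_d(r_d+V_d)-\max_dV_d\big\}\Big].$$

The integrand is Lipschitz in $r$ and ties have probability zero. Dominated convergence gives $\partial_dG=\Pi_d$ for $d\le J$. So (2.1) holds with $\varphi(x)=G(u,R(x,z))$. Symmetry of the Hessian of $\varphi$ is (2.2). ∎

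The same argument shows that $\partial_e\Pi_d=\partial_d\Pi_e$ and $\partial_ep_d=\partial_dp_e$ for all $d,e\le K$.

**Proof of Lemma 2.1.** The two structures have the same propensity scores, and

$$P_d(\tilde g_d(x,u)\mid x,z)=\tilde\Pi_d(u,\tilde R(x,z)).$$

Since $\tilde f>0$, this number lies strictly between $0$ and $p_d(R(x,z))$. So $\tilde g_d(x,u)$ is in the range of $g_d(x,\cdot)$. This defines $\tau_d$, which is strictly increasing in $u$ and satisfies

$$\Pi_d(\tau_d(x,u),R(x,z))=\tilde\Pi_d(u,\tilde R(x,z)).$$

As $\pi_d>0$, $\tau_d$ is smooth and tends to $0$ with $u$. Proposition 2.1, applied to the rival, gives (2.3).

For the last claim, let $d\ne e$. Raising the utility of $e$ by a small $t$ moves from $d$ to $e$ a set of tastes whose volume within a fixed compact set is at least proportional to $t$. The density of $V$ is bounded below on that compact set, so $\partial_ep_d<0$.

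Suppose that $\sum_{e\le J}v_e\partial_ep_d=0$ for all $d\le J$, and hence for $d=K$. Put $v_K=0$ and let $d$ maximize $v_d$. Then $\sum_{e\ne d}(v_e-v_d)\partial_ep_d=0$, and every term is nonnegative. Hence $v=0$, and the Jacobian of $(p_d)_{d\le J}$ is nonsingular.

It follows that $x\mapsto p(R(x,z))=\tilde p(\tilde R(x,z))$ has rank $q$, and so does $\tilde R(\cdot,z)$. Since $\tilde b_K=(1,0)$, the vectors $\tilde b_d$ span $\mathbb R^{q+1}$. ∎

**Lemma A.1.** *For $H\in C_c^\infty((0,1)\times\mathbb R^J)$, define*

$$\mathcal DH(u,v)=\frac{\partial^{J+1}}{\partial u\,\partial v_1\cdots\partial v_J}\big[(\partial_KH)(u,-v)\big].$$

*Adding $\mathcal DH$ to $f$ leaves the marginals of $U$ and $V$ unchanged and adds $\partial_dH$ to $\Pi_d$ for every $d$.*

*Proof.* The function $\mathcal DH$ integrates to zero in each variable, which proves the first claim. Let $\Delta_d$ be the change in $\Pi_d$. Then $\sum_d\Delta_d=0$. Alternative $K$ is chosen when $V\le-r$, so integration gives $\Delta_K=\partial_KH$.

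Put $I(u,r)=\int_0^u\!\int\max_d(r_d+v_d)\,\mathcal DH(u',v)\,dv\,du'$. Then $\partial_dI=\Delta_d$ for $d\le J$, and so $\partial_KI=\Delta_K=\partial_KH$. Thus $I-H$ is constant along each line $r-t\mathbf 1$. Both $I$ and $H$ vanish there for large $t$. Hence $I=H$. ∎

**Proof of Lemma 3.1.** Take nonnegative functions $\chi_i\in C_c^\infty((0,1)\times\mathbb R^J)$, $i\ge1$, with locally finite supports and a positive sum. They can be chosen so that $\chi_1=1$ and the others vanish on the prescribed compact set. Choose $\varepsilon_i>0$ such that

$$\varepsilon_i|\mathcal D(\chi_iQ_\theta)|\le2^{-i}\varepsilon f\quad\text{for all }\theta\in\Theta.$$

Put $w=\sum_i\varepsilon_i\chi_i$ and $f_\theta=f+\sum_i\varepsilon_i\mathcal D(\chi_iQ_\theta)$. All claims follow from Lemma A.1 and dominated convergence. ∎

**Lemma A.2.** *Let $\Phi$ be a smooth map from an open subset of $\mathbb R^q$ into $\mathbb R^J$, with a smooth left inverse $\Phi^+$ defined near its image. Suppose that smooth functions $v_1,\dots,v_K,\psi$ satisfy $\sum_dv_d=0$ and $\sum_{d\le J}v_d\nabla\Phi_d=\nabla\psi$. Then*

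$$H(r)=\psi(\Phi^+(r))+\sum_{d\le J}v_d(\Phi^+(r))\big\{r_d-\Phi_d(\Phi^+(r))\big\}$$

*satisfies $\partial_dH(\Phi(x))=v_d(x)$ for all $d\le K$.*

*Proof.* Differentiate at $r=\Phi(x)$, where the braces vanish. The terms containing derivatives of $\Phi^+$ cancel because $\nabla\psi=\sum_{d\le J}v_d\nabla\Phi_d$. This gives the claim for $d\le J$, and summing gives it for $d=K$. ∎

**Lemma A.3.** *Let $\mathcal T\subseteq\mathbb R^{\ell}$ be open, and let $E(t,\theta)=E_0(t)+E_1(t)\theta$ with $E_0$ and $E_1$ smooth. If $\operatorname{rank}E_1(t)>\ell$ on $\mathcal T$, then the set of $\theta\in\mathbb R^M$ with $E(t,\theta)=0$ for some $t\in\mathcal T$ is null.*

*Proof.* Cover $\mathcal T$ by countably many open sets, on each of which a fixed minor of $E_1$ of order $\ell+1$ is nonzero. On such a set, the equations express $\ell+1$ coordinates of $\theta$ as smooth functions of $t$ and the other $M-\ell-1$ coordinates. The solutions $\theta$ therefore lie in a smooth image of a set of dimension $M-1$. ∎

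Let $c_n=\binom{n+q}{q}$, the number of coefficients in an $n$-jet in $q$ variables.

**Lemma A.4.** *Let Assumption 2.4 hold. Fix $x_0$, $z$, $n$ and a partition $\mathcal C$ of $\{1,\dots,K\}$ into $m$ groups. Let $\tilde b_d(x)$ be smooth vectors that span $\mathbb R^{q+1}$ at $x_0$. Consider the linear map that sends polynomials $(H_C(r))_{C\in\mathcal C}$ to the $n$-jet at $x_0$ of*

$$\sum_{C\in\mathcal C}\sum_{d\in C}(\partial_dH_C)(R(x,z))\,\tilde b_d(x).\tag{A.1}$$

*Its rank is at least $\min(q+1,m)\,c_n$.*

*Proof.* Translate so that $x_0=0$ and $R(x_0,z)=0$. Let $\Lambda=\partial R/\partial x$ and $b_d$ be evaluated at $(x_0,z)$. Let $\mathcal H_i$ be the space of homogeneous polynomials of degree $i$ in $x$, and put

$$\mathcal W_i=\Big\{v\in\mathcal H_i^K:\ \sum_dv_db_d=(0,\nabla\psi)\text{ for some }\psi\in\mathcal H_{i+1}\Big\}.$$

Apply Lemma A.2 with $\Phi(x)=\Lambda x$ and a linear left inverse. For each $v\in\mathcal W_i$, it gives a homogeneous polynomial $H$ of degree $i+1$ with $\partial_dH(R(x,z))=v_d(x)+O(|x|^{i+1})$. So for any choice of $v^C\in\mathcal W_i$, one for each group, (A.1) can be made equal to

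$$\sum_{C}\sum_{d\in C}v_d^C(x)\,\tilde b_d(x_0)+O(|x|^{i+1}).\tag{A.2}$$

Next, any $K-q$ coordinates of $v\in\mathcal W_i$ can be prescribed freely in $\mathcal H_i$. To see this, let $I$ index them. The other $q$ vectors $b_d$ are independent, so they span a hyperplane with some normal $(\nu_0,\nu)$. Here $\nu\ne0$, because every $b_d$ has first coordinate $1$. The remaining coordinates of $v$ can be found exactly when

$$\nu'\nabla\psi=\sum_{d\in I}v_d\,(\nu_0,\nu)'b_d .$$

This equation has a solution $\psi\in\mathcal H_{i+1}$, since a nonzero directional derivative maps $\mathcal H_{i+1}$ onto $\mathcal H_i$.

Consequently, the vectors whose $d$-th entry is $v_d^C$ for $d\in C$ fill a subspace of $\mathcal H_i^K$ of dimension at least $\sum_C\min(|C|,K-q)\dim\mathcal H_i$. The map $v\mapsto\sum_dv_d\tilde b_d(x_0)$ on $\mathcal H_i^K$ has a kernel of dimension $(K-q-1)\dim\mathcal H_i$. The leading terms in (A.2) therefore fill a space of dimension at least $F\dim\mathcal H_i$, where

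$$F=\sum_C\min(|C|,K-q)-(K-q-1).$$

If no group has more than $K-q$ members, then $F=q+1$. Otherwise $F\ge(K-q)+(m-1)-(K-q-1)=m$. Jets with leading terms of different degrees are linearly independent, so summing over $i=0,\dots,n$ proves the lemma. ∎

**Proof of Theorem 3.1.** Put $n=Lq-1$. I show that each $\theta$ admitting a rival that violates i) or ii) belongs to one of countably many null sets. These sets depend only on $R$, $\Pi$ and $w$.

*Step 1. A false rival has a locally constant pattern.* Suppose that a rival of $(g,R,f_\theta)$ on $O$ has $\tilde g\ne g$. If all $\tau_d(x,u)$ equal the same $s$, the first coordinate of (2.3) gives $s=u$. So the $\tau_d$ are not all equal at some point.

Choose a point $(x_0,u_0)$ where the number $m\ge2$ of distinct values among the $\tau_d$ is largest. Nearby, distinct values stay distinct by continuity, and equal values stay equal by maximality. Hence there is a fixed partition $\mathcal C$ into $m$ groups such that $\tau_d=\tau_C$ for $d\in C$ near $(x_0,u_0)$.

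Choose distinct rationals $u_1,\dots,u_N$ close to $u_0$. By continuity and strict monotonicity, the numbers $s_{jC}=\tau_C(x_0,u_j)$ are all distinct. There are countably many choices of $\mathcal C$ and $(u_j)$, so fix one.

*Step 2. The perturbations are independent.* By Assumption 2.4 i), the points $(s_{jC},R(x_0,z))$ are distinct, and there are at most $NKL$ of them. As $\theta$ ranges over $\mathbb R^M$, the $(n+1)$-jets of $wQ_\theta$ at these points take arbitrary values.

Indeed, fix one of the points. For each other point, take an affine function that vanishes there but not at the fixed point, and raise it to the power $n+2$. Multiply the product of these powers by a polynomial of degree $n+1$. The result has zero jets at the other points and any desired jet at the fixed point, and its degree is at most $\kappa$. Multiplication by $w>0$ is invertible on jets.

By (3.1), the $n$-jet of (2.3) at $x_0$ is affine in $\theta$. For a given $(j,z)$, it depends on $\theta$ only through the jets of $wQ_\theta$ at the points $(s_{jC},R(x_0,z))$, $C\in\mathcal C$. Ranks with respect to $\theta$ therefore add over $(j,z)$.

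*Step 3. The case $(L,m)\ne(2,2)$.* Let $E(t,\theta)=0$ collect the $n$-jets at $x_0$ of (2.3), for all $j$ and $z$. The vector $t$ has two parts.

- The common part consists of $x_0$ and the $(n+1)$-jets of $\tilde R(\cdot,z)$. It has $q+LJc_{n+1}=N-1$ coordinates.
- The part for each $j$ consists of the $n$-jets of the $m$ functions $\tau_C(\cdot,u_j)$, and the $(n+1)$-jets of the $L$ functions $\tilde\varphi$ without their constant terms.

Since $n+1=Lq$, we have $Lc_{n+1}=(L+1)c_n$. So the part for each $j$ has

$$mc_n+L(c_{n+1}-1)=(m+L+1)c_n-L$$

coordinates. Let $t$ range over the open set where $x_0\in\mathcal X$, the $s_{jC}$ are distinct points of $(0,1)$, and the $\tilde b_d$ span $\mathbb R^{q+1}$ for each $z$. The rival's own jets lie in this set by Lemma 2.1.

By Step 2, the jet of $wQ_\theta$ at $(s_{jC},R(x_0,z))$ can be that of any polynomial in $r$. Lemma A.4 then shows that the equations for each $j$ have rank at least $L\min(q+1,m)c_n$ in $\theta$. Moreover,

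$$L\min(q+1,m)\ge m+L+1.$$

For $m\ge q+1$, this follows from $Lq\ge K+1\ge m+1$. For $m\le q$, it is the inequality $(L-1)(m-1)\ge2$, which holds because $(L,m)\neq(2,2)$.

So for each $j$ the rank exceeds the number of coordinates by at least $L$. As $NL>N-1$, the total rank exceeds $\dim t$. By Lemma A.3, the corresponding $\theta$ form a null set.

*Step 4. The case $L=m=2$.* Fix one instrument value $z_1$. The vectors $\tilde b_d(x_0,z_1)$ span a space of dimension $q+1\ge3$, so they take at least three distinct values. Hence one of the two groups, say $A$, contains $d$ and $e$ with

$$\eta=\nabla(\tilde R_d-\tilde R_e)(x_0,z_1)\ne0 .$$

Fix $A$, $d$ and $e$, and write $C(k)$ for the group containing $k$. For each $j$, use two consequences of (2.3) at $x_0$:

(a) for both $z$, the $1$-jet of $\sum_k\Pi_k^\theta(\tau_{C(k)},R(x,z))-u_j$ vanishes;

(b) $\sum_k\nabla\big[\Pi_k^\theta(\tau_{C(k)},R(x,z_1))\big]\wedge\nabla\tilde R_k(x,z_1)=0$.

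The common unknowns are $x_0$ and the gradients $\nabla\tilde R_k(x_0,z_1)$. They number $q+Jq<N$. The unknowns for each $j$ are the $1$-jets of the two functions $\tau_C(\cdot,u_j)$, which number $2(q+1)$.

Equations (a) have rank $2(q+1)$ in $\theta$. To see this, note that $\sum_{k\in A}\partial_k$ is a nonzero directional derivative, since $A$ is a proper subset. So $\sum_{k\in A}\partial_kH$ can be any affine function of $r$ for a suitable polynomial $H$. Its composition with $R(\cdot,z)$ can have any $1$-jet, because $\partial R/\partial x$ has rank $q$.

There are now two possibilities for each $j$.

- Suppose that $\nabla\tau_A\wedge\eta\ne0$ at $(x_0,u_j)$. Use the perturbation whose jet at $(s_{jA},R(x_0,z_1))$ is that of $(u-s_{jA})(r_d-r_e)$, and whose other jets are zero. It leaves (a) unchanged and changes (b) by $\nabla\tau_A\wedge\eta$. The rank is at least $2(q+1)+1$.
- Suppose instead that $\nabla\tau_A\wedge\eta=0$. Then $\nabla\tau_A$ is a scalar multiple of $\eta$. Using that scalar as a coordinate removes $q-1\ge1$ unknowns.

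In both cases, the rank exceeds the number of unknowns for that $j$ by at least one. Apply Lemma A.3 to each of the finitely many assignments of these two possibilities to $j=1,\dots,N$. Together with Step 3, this proves i).

*Step 5. The indices.* By i), we may assume that $\tau_d=u$. Fix $z$ and $N$ distinct numbers $u_j\in(0,1)$. By (2.3), for each $j$,

$$\sum_d\nabla\big[\Pi_d^\theta(u_j,R(x,z))\big]\wedge\nabla\tilde R_d(x,z)=0.\tag{A.3}$$

Suppose that $\nabla(\lambda'R)\wedge\nabla(\lambda'\tilde R)\ne0$ at some $x_0$, for some $\lambda\in\mathbb R^J$. The perturbation with jet $\{\lambda'(r-R(x_0,z))\}^2/2$ at $(u_j,R(x_0,z))$ changes the $j$-th equation (A.3) at $x_0$ by this nonzero matrix. So the rank is at least $N$. The unknowns $x_0$ and $\partial\tilde R/\partial x$ range over an open set of dimension $q+Jq<N$. By Lemma A.3, this happens only for a null set of $\theta$.

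For all other $\theta$, the linear maps $B\lambda=\nabla(\lambda'R)$ and $\tilde B\lambda=\nabla(\lambda'\tilde R)$ satisfy $B\lambda\wedge\tilde B\lambda=0$ for all $\lambda$, at every $x\in O$. Fix $\lambda_0$ with $B\lambda_0\ne0$, and write $\tilde B\lambda_0=aB\lambda_0$. If $B\lambda$ and $B\lambda_0$ are independent, considering $\lambda$ and $\lambda+\lambda_0$ gives $\tilde B\lambda=aB\lambda$. Such $\lambda$ are dense because $B$ has rank $q\ge2$. Hence $\tilde B=aB$.

Thus $\nabla\tilde R_d=a(x)\nabla R_d$ for all $d$, with $a$ smooth. Symmetry of second derivatives gives $\nabla a\wedge\nabla R_d=0$ for all $d$, and so $\nabla a=0$. Since $O$ is connected, ii) follows. ∎

**Proof of Theorem 3.2.** Subscripts $x_i$ denote derivatives in the covariates.

*Step 1. A nonsingular matrix.* For each $z$, any $q$ of the vectors $b_d(x_0,z)$ span a hyperplane with normal $(\nu_0,\nu)$, where $\nu\ne0$. Choose linear coordinates for $x$, centered at $x_0$, in which all these finitely many $\nu$ have a nonzero first entry. Put

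$$b_d^\circ=(1,R_{d,x_2},\dots,R_{d,x_q})\in\mathbb R^q .$$

Deleting the $x_1$ coordinate is injective on each of the hyperplanes. So any $q$ of the vectors $b_d^\circ(x_0,z)$ are independent.

Since $Lq\le K$, we can form the $Lq\times Lq$ matrix whose $d$-th column, for $d\le Lq$, stacks $\pi_d^zb_d^\circ(x_0,z)$ over $z$. Its determinant is a polynomial in the vectors $\pi^z\in\mathbb R^K$, and it is homogeneous in each of them. It is nonzero when the $\pi^z$ are indicators of disjoint blocks of $q$ columns. So it does not vanish identically on the affine space $\{\sum_d\pi_d^z=1\text{ for all }z\}$.

By (3.1) and the interpolation in Step 2 of the previous proof, $\theta\mapsto(\pi_d^\theta(u_0,R(x_0,z)))_{d,z}$ is an affine map onto that space. Hence the matrix, evaluated at these probabilities, is nonsingular for almost every $\theta$. Fix such a $\theta$. The functions $\Pi_d^\theta$ are analytic near the points $(u_0,R(x_0,z))$.

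*Step 2. A solution of the moment conditions.* For $s\in(0,1)^K$, put

$$v_d^z(x,u,s)=\Pi_d^\theta(s_d,R(x,z))-\Pi_d^\theta(u,R(x,z)).$$

For $\zeta=(\zeta^z)_z$ with $\zeta^z\in\mathbb R^{q-1}$, consider the equations

$$\sum_dv_d^z\,b_d^\circ(x,z)=(0,\zeta^z)\ \text{ for all }z,\qquad s_d=u\ \text{ for }d>Lq .$$

By Step 1 and the analytic implicit function theorem, they have an analytic solution $s=\sigma(x,u,\zeta)$ near $(x_0,u_0,0)$, with $\sigma(x,u,0)=u\mathbf 1$.

Now seek functions $\psi^z(x,u,\epsilon)$ such that

$$\psi^z_{x_1}=\sum_dv_d^z\big(x,u,\sigma(x,u,\zeta)\big)R_{d,x_1}(x,z),\qquad \psi^z\big|_{x_1=0}=\epsilon x_2,$$

where $\zeta^z=(\psi^z_{x_2},\dots,\psi^z_{x_q})$. The Cauchy–Kovalevskaya theorem (Folland, 1995, Chapter 1) states that an analytic first order system solved for the $x_1$ derivatives, with analytic data on $\{x_1=0\}$, has a unique analytic solution near the initial point. Apply it with independent variables $(x,u,\epsilon)$ at $(x_0,u_0,0)$. By uniqueness, the solution is zero when $\epsilon=0$.

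Take a smooth $\beta$ supported near $u_0$ with $\beta(u_0)=1$, and substitute $\epsilon=t\beta(u)$. Define $\tau(x,u)=\sigma(x,u,\zeta)$, extended by $u\mathbf 1$ outside the support of $\beta$. Evaluate $v_d^z$ at $s=\tau(x,u)$. For $x$ near $x_0$ and all $u$,

$$\sum_dv_d^z\,b_d(x,z)=(0,\nabla\psi^z).$$

As $t\to0$, the functions $\tau-u\mathbf 1$, $v^z$ and $\psi^z$ tend to zero uniformly, together with each of their derivatives. For $t\ne0$ we have $\tau(x_0,u_0)\ne u_0\mathbf 1$, because $\psi^z_{x_2}=t$ there.

*Step 3. A rival.* Each $R(\cdot,z)$ has rank $q$, so it has a smooth left inverse locally. Apply Lemma A.2 for each $z$, treating $u$ as a parameter. Combine the resulting functions using cutoffs with disjoint supports, each equal to one near its point $R(x_0,z)$. This gives $H\in C_c^\infty((0,1)\times\mathbb R^J)$ with $\partial_dH(u,R(x,z))=v_d^z$ for all $x$ in a small ball $O$ around $x_0$.

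For small $t\neq0$, the function $\tilde f=f_\theta+\mathcal DH$ is positive, and each $\tau_d(x,\cdot)$ is an increasing bijection of $(0,1)$. By Lemma A.1,

$$\tilde\Pi_d(u,R(x,z))=\Pi_d^\theta(\tau_d(x,u),R(x,z)).$$

So $\tilde g_d(x,u)=g_d(x,\tau_d(x,u))$, together with $R$ and $\tilde f$, is a rival on $O$. ∎

## Appendix B. Proofs of Results in Section 4

**Proof of Theorem 4.1.** Take a rival and its functions $\tau_d$. Write $\Pi_d^z(s_d)=\Pi_d(s_d,R(x,z))$, and define $\pi_d^z(s_d)$ likewise. The functions $T_d=\Pi_d^z(\tau_d(x,u))$ sum to $u$ and satisfy $\partial_eT_d=\partial_dT_e$. So (4.1) holds with $(\Pi,\tau)$ in place of $(P,g)$. Its solution is $\partial_e\tau_d=A_{de}(x,\tau)$, where

$$A_{de}(x,s)=\frac{\pi_e^1(s_e)W^0-\pi_e^0(s_e)W^1}{\pi_d^0(s_d)\pi_e^1(s_e)-\pi_d^1(s_d)\pi_e^0(s_e)},\qquad W^z=\partial_e\Pi_d^z(s_e)-\partial_e\Pi_d^z(s_d).$$

The expression for $W^z$ uses $\partial_d\Pi_e=\partial_e\Pi_d$.

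By Assumption 4.2, all the $A_{de}$ are smooth on a relatively open set $\mathcal N\subseteq\mathcal X\times[0,1)^K$ that contains every point $(x,u\mathbf 1)$. Wherever $(x,\tau)\in\mathcal N$,

$$\partial_e\tau_d=A_{de}(x,\tau)\ \ (e\ne d),\qquad\partial_d\tau_d=-\sum_{e\ne d}A_{de}(x,\tau).\tag{B.1}$$

The second equation holds because $\sum_e\partial_e=0$. Define $\Omega_{dek}(x,s)$ from these $A_{de}$ as in (4.2). Then $\Omega_{dek}(x,\tau)=0$ wherever $(x,\tau)\in\mathcal N$.

Expanding $W^z$ gives

$$A_{de}(x,s)=\Gamma_{de}\,(s_d-s_e)+O(|s-u\mathbf 1|^2).$$

So $A_{de}$ and $\Omega_{dek}$ vanish at $s=u\mathbf 1$, and the derivative of $\Omega_{dek}$ in $s$ there is the form (4.3).

Let $u^*$ be the supremum of those $u\in[0,1)$ such that $\tau(x,u')=u'\mathbf 1$ for all $x$ and all $u'\in(0,u]$. Suppose that $u^*<1$. By Lemma 2.1, $\tau(x,u)\to u^*\mathbf 1$ as $u\downarrow u^*$, also when $u^*=0$.

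Choose $x^*$ at which (4.4) has only the zero solution for $u=u^*$. At $x^*$, the map

$$s\mapsto\Big(\sum_d\Pi_d^0(s_d),\ \sum_d\Pi_d^1(s_d),\ (\Omega_{dek}(x^*,s))_{d,e,k}\Big)$$

has an injective derivative at $u^*\mathbf 1$. It is therefore injective on a small convex neighborhood of that point in $[0,1)^K$. For all $u$ slightly above $u^*$, both $\tau(x^*,u)$ and $u\mathbf 1$ lie in this neighborhood, and both are mapped to $(u,u,0)$. Hence $\tau(x^*,u)=u\mathbf 1$.

For such $u$, the set $\{x:\tau(x,u)=u\mathbf 1\}$ is nonempty and closed. It is also open. Along any short segment starting in the set, (B.1) is a smooth ordinary differential equation, and the constant $u\mathbf 1$ is its unique solution. So the set is all of $\mathcal X$. This contradicts the definition of $u^*$. ∎

**Proof of Corollary 4.1.** Fix $u$ and put $a_d=\exp\{\alpha_d(1)-\alpha_d(0)\}$. Write $\pi_d=\pi_d^0$ and

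$$\lambda_d=\pi_d^1/\pi_d=a_d\Big/\sum_ea_e\pi_e .$$

The $\lambda_d$ are distinct, so Assumption 4.2 holds. Using $\partial_k\pi_e^z=-\pi_e^z\pi_k^z$ for $k\ne e$,

$$\Gamma_{de}=\frac{a_e\pi_e^0-a_d\pi_e^1}{a_e-a_d}=\frac{\pi_e\lambda_e(1-\lambda_d)}{\lambda_e-\lambda_d},\qquad\partial_k\Gamma_{de}=\frac{\pi_e\pi_k\lambda_e(\lambda_d\lambda_k-1)}{\lambda_e-\lambda_d}.$$

The coefficient of $\delta_e-\delta_k$ in the second line of (4.3) equals $\pi_e\pi_k\lambda_e\lambda_k(1-\lambda_d)$ times the second divided difference of the affine function $1-\lambda$ at $\lambda_d,\lambda_e,\lambda_k$. It is therefore zero. So for $k\ge3$, the equation $\omega_{12k}(\delta)=0$ reads

$$\frac{\lambda_2(\lambda_1\lambda_k-1)}{\lambda_2-\lambda_1}(\delta_1-\delta_2)=\frac{\lambda_k(\lambda_1\lambda_2-1)}{\lambda_k-\lambda_1}(\delta_1-\delta_k).$$

If $\lambda_1\lambda_2\ne1$, these $K-2$ equations imply $\delta=\delta_1\mathbf 1+(\delta_2-\delta_1)\gamma$. Here $\gamma$ depends only on $\lambda$, with $\gamma_1=0$ and $\gamma_2=1$. Adding the first two equations of (4.4) gives a square system. It is nonsingular whenever $\lambda_1\lambda_2\neq1$ and

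$$\sum_d\pi_d(1-\lambda_d)\gamma_d\ne0.\tag{B.2}$$

The determinant of this square system is real analytic in $x$ on all of $\mathbb R^J$. It is enough to show that it is nonzero at one point of $\mathbb R^J$, since it is then nonzero somewhere in every box.

Choose $t>0$ so that $\lambda=ta$ has entries on both sides of $1$, has no entry equal to $1$, and satisfies $\lambda_1\lambda_2\ne1$. Every positive probability vector $\pi$ with $\sum_d\pi_d(1-\lambda_d)=0$ arises at some $x\in\mathbb R^J$ and produces this $\lambda$. These vectors span the hyperplane orthogonal to $(1-\lambda_d)_d$. If (B.2) failed for all of them, $((1-\lambda_d)\gamma_d)_d$ would be proportional to $(1-\lambda_d)_d$. Then $\gamma$ would be constant, which is false.

So the rank condition holds for every $u\in[0,1)$, and Theorem 4.1 applies. ∎
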